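\documentclass[a4paper,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks[4]

\begin{document}

\title{Reconstruction of the horizon entropy from primordial gravitational waves and exact constraints on entropic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of the apparent horizon governs the expansion of the early universe, and it has been proposed that primordial gravitational waves (GWs) can measure three parameters of a cosmology built on the 4-parameter generalized entropy. In the present work we show that they measure a whole function. Given the primordial tensor power, the energy spectrum alone, without any phase, determines the post-inflationary expansion history. It thereby determines the entropy function if the matter content is known, or the running of the entropy if its form is known. The determination is stable: a spectrum known with relative error $\delta$ on a finite band fixes the Hubble parameter up to $O(\delta^{1/2})$, plus terms that decay away from the band edges. The bound holds for an arbitrarily varying equation of state within a fixed range, it is independent of when inflation ended, and the exponent $1/2$ is optimal. At the background level, we treat the field equation of the 4-parameter entropy without an approximation used earlier. The inflationary model considered previously then obeys $r>4(1-n_s)$, up to a negligible term, and is excluded by present data. Inflation with a slowly varying running rate requires $\beta>2.9$, and we give a viable example.
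\end{abstract}

\maketitle

\section{Introduction}

The entropy of a black hole is fixed by the area of its horizon \cite{BH}. The same assignment, made to the apparent horizon of the universe, turns the first law of thermodynamics into the Friedmann equations \cite{Cai}, and a different entropy gives a different cosmology. The Tsallis, R\'enyi, Barrow, Sharma-Mittal and Kaniadakis entropies have all been used in this way. They are limits of the 4-parameter generalized entropy \cite{NOP},
\begin{equation}
S_\mathrm{g}=\frac{F(S)}{\gamma}\,,\qquad F(S)=(1+u_+)^{\beta}-(1+u_-)^{-\beta}\,,\qquad u_\pm=\frac{\alpha_\pm}{\beta}S\,,
\label{Sg}
\end{equation}
where $S$ is the Bekenstein-Hawking entropy and $\alpha_\pm,\beta,\gamma$ are positive.

Primordial gravitational waves (GWs) offer a way to test such entropies. Odintsov, D'Onofrio and Paul \cite{ODP} let $\gamma$ run with time and considered inflation followed by reheating with $H\propto a^{-1/m}$. They found a spectrum that is flat at low frequencies and has the tilt $2(1-2m)/(1-m)$ at high frequencies. They proposed to read three numbers ($\beta$, $m$ and a running rate $\sigma_0$) from its height, break and tilt. Spectra have also been computed for the Barrow-Tsallis and Kaniadakis entropies \cite{Jizba,Benkrane}; see \cite{review} for a review. These works choose a family of entropies and compute the spectrum. The familiar relation between the tilt and the equation of state (EoS) \cite{EoS} is likewise a forward result, derived for a constant EoS or by matching at horizon crossing.

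The converse question is whether the spectrum determines the history. Inverse scattering has been used to recover the inflationary stage from the primordial power \cite{invinf}. For the gravitons present at late times, the recent results point to an obstruction. Between static regions, the reconstruction of Schmidt and Floerchinger \cite{SF} needs the phase of the spectrum, and Ageeva and Stepanov \cite{AS} exhibit continuous families of histories with identical graviton spectra. A measurement of the stochastic background supplies no phase. It also covers only a finite band, with finite accuracy.

In the present work we show that such a measurement nevertheless determines the history after inflation, and hence the entropy, provided the primordial power is known. The reason is that the modes start from frozen initial data, which makes the energy spectrum the reciprocal of a spectral density. This leads to the inversion formula (\ref{inv}), whose mathematical content is classical in the theory of Krein strings \cite{Krein}. Our main result is the error bound (\ref{main}) for noisy data on a finite band. Its closest predecessor known to us is the stability theory of Marchenko and Maslov \cite{MM}, which assumes bounds on the boundary parameter and on the integral of the potential. In our problem the boundary parameter is the Hubble scale at the end of inflation, which lies above the observed band and is unknown. We therefore need an estimate that is uniform in this scale, and that also allows for missing low frequencies. We first revisit the background of \cite{ODP}, since an exact treatment changes its constraints completely.

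We use $\hbar=c=1$ and $M_\mathrm{Pl}^2=1/(8\pi G)$. A dot and a prime denote derivatives with respect to the cosmic time and the conformal time $\eta$. Moreover $N$ is the e-fold number, $\cH=aH$, $\epsilon=-\dot H/H^2$, and the suffix `f' marks the end of inflation. As in \cite{ODP}, we assume the standard propagation equation for tensor modes and the standard slow roll expressions for $n_s$ and $r$.

\section{Thermodynamics of apparent horizon and the field equations}

In a spatially flat universe the apparent horizon has radius $1/H$, so that $S=\pi/(GH^2)$ and $d\ln S/dN=2\epsilon$. Let the horizon carry an entropy $S_\mathrm{h}(S)$ and enclose conserved matter with energy density $\rho$ and pressure $p$. The first law gives $(dS_\mathrm{h}/dS)\dot H=-4\pi G(\rho+p)$ \cite{Cai,ODP}. On multiplying by $-2\pi/(GH^4)$, we obtain
\begin{equation}
\frac{dS_\mathrm{h}}{dN}=\frac{8\pi^2(\rho+p)}{H^4}\,.
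\label{law}
\end{equation}

This equation has been used in two ways. In the first, the entropy is a fixed function and the expansion is driven by matter \cite{Jizba,Benkrane}. In the second, $\rho=p=0$ and the parameter $\gamma$ runs with $N$. Then $S_\mathrm{g}$ is conserved \cite{ODP23}, i.e.
\begin{equation}
F\big(S(N)\big)=\mathrm{const}\times\gamma(N)\,,\qquad \frac{d\ln F}{dN}=\sigma(N)\equiv\frac{d\ln\gamma}{dN}\,.
\label{run}
\end{equation}
The second relation is Eq.~(16) of \cite{ODP}. Our reconstruction will apply to both scenarios.

\section{Background evolution from the 4-parameter generalized entropy}

\subsection{Exact constraints from inflation}

Let the CMB pivot scale leave the horizon at $N=0$. The model of \cite{ODP,ODP23} is Eq.~(\ref{run}) with
\begin{equation}
\sigma(N)=\sigma_0+e^{N-N_\mathrm{f}}\,,\qquad \epsilon(N_\mathrm{f})=1\,.
\label{sigma}
\end{equation}
The closed form of $H(N)$ given there follows on replacing $1+u_\pm$ by $u_\pm$. This replacement fails in the parameter range reported as viable. At $N=0$ that solution has $u_+^\beta-u_-^{-\beta}=1$ and $u_+^\beta u_-^{-\beta}=(\alpha_+/\alpha_-)^\beta\geq7.5$, so that $u_-^{-\beta}>2$. However, the term it stands for, $(1+u_-)^{-\beta}$, is always below unity. We therefore keep $F$ exact, and we leave the constant in Eq.~(\ref{run}) free.

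With a suffix $S$ denoting a derivative, define
\begin{equation}
D=\frac{SF_S}{F}\,,\qquad B=D-\frac{SF_{SS}}{F_S}\,.
\end{equation}
Eq.~(\ref{run}) reads $\sigma=2\epsilon D$, and $d\ln D/d\ln S=1-B$. Consequently $n_s=1-2\epsilon-d\ln\epsilon/dN$ and $r=16\epsilon$ satisfy
\begin{equation}
1-n_s-s=\frac{r}{8}\,B\,,\qquad s\equiv\frac{d\ln\sigma}{dN}\,,
\label{nsr}
\end{equation}
with all quantities taken at $N=0$.

In order to bound $B$, write $F=F_++F_-$, where
\begin{equation}
F_+=(1-x_+)^{-\beta}-1\,,\qquad F_-=1-(1-x_-)^{\beta}\,,\qquad x_\pm=\frac{u_\pm}{1+u_\pm}\in(0,1)\,.
\end{equation}
Let $D_\pm$ and $B_\pm$ be built from $F_\pm$ as $D$ and $B$ are from $F$. Direct differentiation gives
\begin{equation}
D_\pm=\beta x_\pm\frac{1\pm F_\pm}{F_\pm}\,,\qquad B_\pm=x_\pm\left(1+\frac{\beta}{F_\pm}\right).
\label{Bpm}
\end{equation}
With the weights $w_\pm=F_{\pm,S}/F_S$, which sum to unity, $1/D=\sum w_\pm/D_\pm$ and $F_{SS}/F_S=\sum w_\pm F_{\pm,SS}/F_{\pm,S}$. A harmonic mean does not exceed the arithmetic mean, and thus
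\begin{equation}
B\leq w_+B_++w_-B_-\leq\max(B_+,B_-)\,.
\end{equation}

\subsection*{Case (I): $\beta\leq1$}

Bernoulli's inequality gives $F_\pm\geq\beta x_\pm$. Hence $B_\pm\leq x_\pm+1$, and $B<2$.

\subsection*{Case (II): $\beta>1$}

Here $F_+\geq\beta u_+$, so that $B_+\leq x_++x_+/u_+=1$. Also $F_-\geq x_-$, so that $B_-<1+\beta$. Together with Case (I), this shows that for any positive $\sigma(N)$,
\begin{equation}
\boxed{\ r>\frac{8\,(1-n_s-s)}{1+\max(1,\beta)}\ }
\label{bound1}
\end{equation}

For the choice (\ref{sigma}) we can say more. Take $0<\sigma_0\leq1/2$ and $N_\mathrm{f}\geq45$. The exit condition is $D=(1+\sigma_0)/2$ at $N_\mathrm{f}$. Since $F<1+F_+$ and $SF_S>\beta x_+(1+F_+)$, we always have $D>\beta x_+$. At $N_\mathrm{f}$, therefore,
\begin{equation}
\frac1F>\frac{1}{1+F_+}=(1-x_+)^\beta\geq1-\beta x_+>\frac{1-\sigma_0}{2}\,.
\end{equation}
Integrating Eq.~(\ref{run}) back to $N=0$ and using $(1-\sigma_0)^{-1}\leq e^{2\sigma_0}$, we find
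\begin{equation}
F_-<F<\frac{2}{1-\sigma_0}\exp\left[-\sigma_0N_\mathrm{f}-1+e^{-N_\mathrm{f}}\right]<\frac34\qquad(N=0)\,.
\end{equation}
Put $L=-\ln(1-F_-)$ and $z=L/\beta$, so that $x_-=1-e^{-z}\leq2z/(2+z)$. The ratio $L/F_-$ increases with $F_-$, and so it is below $\frac43\ln4<2$. Eq.~(\ref{Bpm}) then yields $B_-\leq2(z+L/F_-)/(2+z)<2$. Thus $B<2$ in both cases, and the model (\ref{sigma}) obeys
\begin{equation}
\boxed{\ r>4\,(1-n_s-s)\qquad\text{for all }\alpha_\pm,\beta>0\ }
\label{bound2}
\end{equation}

In this model $s<3\times10^{-5}$ whenever $\sigma_0\geq10^{-15}$, whereas \cite{ODP} uses $\sigma_0\simeq0.015$. Table~\ref{tab} compares the two bounds with the published limits on $n_s$ and $r$ (taken separately, not as a joint likelihood). The model (\ref{sigma}) is excluded even by the older limit $r<0.064$ used in \cite{ODP}. Moreover the range $\beta\leq0.4$ found there is excluded for every $\sigma(N)$ with negligible $s$.

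\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Data & $n_s$ ($2\sigma$ upper end) & Limit on $r$ & Eq.~(\ref{bound2}) predicts & Eq.~(\ref{bound1}) requires\\
\hline
Planck, BICEP/Keck \cite{Planck,BK} & $0.9733$ & $r<0.036$ & $r>0.106$ & $\beta>4.9$\\
\hline
With ACT and BAO \cite{ACT} & $0.9811$ & $r<0.038$ & $r>0.075$ & $\beta>2.9$\\
\hline
\end{tabular}
\caption{Constraints from the exact field equation, for $s\leq3\times10^{-5}$.}
\label{tab}
\end{table}

\subsection{From a viable inflation to reheating}

The 4-parameter entropy can still drive inflation if the exit term in Eq.~(\ref{sigma}) is dropped. For $\sigma=\sigma_0$ and $\alpha_+\to0$, Eq.~(\ref{run}) gives $F_-=e^{-\sigma_0\Delta}$, where $\Delta=\mathrm{const}-N$. Hence
\begin{equation}
H^2=\frac{\pi\alpha_-}{G\beta}\left[\left(1-e^{-\sigma_0\Delta}\right)^{-1/\beta}-1\right]^{-1}.
\end{equation}
As $\sigma_0\to0$, with $\alpha_-$ adjusted to keep the scale of $H$ fixed, this becomes $H^2\propto\Delta^{1/\beta}$. Then $\epsilon=1/(2\beta\Delta)$ reaches unity by itself, and
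\begin{equation}
r=\frac{8}{\beta\Delta}\,,\qquad n_s=1-\frac{1+\beta}{\beta\Delta}\,.
\label{viable}
\end{equation}
These are the predictions of a potential $\phi^{2/\beta}$. They saturate Eq.~(\ref{bound1}), which is therefore sharp for $\beta\geq1$. For $\beta=5$ and $\Delta=50$ they give $r=0.032$ and $n_s=0.976$, in agreement with \cite{ACT}.

After inflation we do not impose a power law. We set $\eta=0$ at the end of inflation and write $k_\mathrm{f}=\cH(0)$. We call an expanding history \emph{admissible} if $a(\eta)$ is $C^1$ and piecewise $C^2$ on $[0,\infty)$, and
\begin{equation}
1+\frac1q\leq\epsilon(\eta)\leq3
\label{adm}
\end{equation}
for a fixed $q\geq2$. The choice $q=2$ allows any varying effective EoS with $0\leq w_\mathrm{eff}\leq1$. Larger $q$ covers every reheating stage considered in \cite{ODP}. Below, $X\lesssim X'$ means $X\leq CX'$ with $C$ depending only on $q$, and $\asymp$ means that this holds in both directions.

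Since $(1/\cH)'=\epsilon-1$ and $a''/a=(2-\epsilon)\cH^2$, an admissible history satisfies
\begin{equation}
\frac{\eta}{q}\leq\frac1\cH-\frac1{k_\mathrm{f}}\leq2\eta\,,\qquad \left|\frac{a''}{a}\right|\leq q\,|\cH'|\,.
\label{G1}
\end{equation}
Let $\eta_k$ be the re-entry time, $\cH(\eta_k)=k$, with $\eta_k=0$ for $k\geq k_\mathrm{f}$, and let $a_k=a(\eta_k)$. For $k<k_\mathrm{f}$ we have $d\ln a_k/d\ln k=-1/(\epsilon-1)$. Hence for $k\leq\tilde k$,
\begin{equation}
1\leq a_k/a_{\tilde k}\leq(\tilde k/k)^{q}\,,\qquad\text{and}\qquad a_k/a_{\tilde k}\geq(\tilde k/k)^{1/2}\quad\text{if }\tilde k\leq k_\mathrm{f}\,.
\label{G2}
\end{equation}

\section{Spectrum of primordial GWs and its inversion}

\subsection{Evolution of GWs after inflation and the spectrum today}

A tensor mode and its transfer function $\chi(k,\eta)$ obey
\begin{equation}
(a^2h')'+k^2a^2h=0\,,\qquad \chi(k,0)=1\,,\quad\chi'(k,0)=0\,.
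\label{mode}
\end{equation}
For a solution $h$, introduce the vector $Y=(ah,\,ah'/k)$. We show in the Appendix that the late time amplitude $\mathcal A[h]=\lim_{\eta\to\infty}|Y|$ exists, and that for every $\eta\geq0$,
\begin{equation}
\mathcal A[h]\lesssim\max\{1,\,a_k/a(\eta)\}\,|Y(\eta)|\,.
\label{E2}
\end{equation}
For the transfer function we write $A(k)=\mathcal A[\chi]$, and the Appendix also gives
\begin{equation}
A(k)\asymp a_k\,,\qquad |Y_\chi(\eta)|\lesssim\min\{a(\eta),A(k)\}\,.
\label{E1}
\end{equation}

Let $P_T(k)$ be the tensor power at the end of inflation. The energy density per logarithmic interval is $M_\mathrm{Pl}^2P_Tk^2|Y_\chi|^2/(8a^4)$. The modes of interest are deep inside the horizon long before dark energy matters, and we neglect anisotropic stress. With $a=1$ today, the present spectrum is therefore
\begin{equation}
\Omega_\mathrm{GW}(k)=\frac{k^2A(k)^2}{24H_0^2}\,P_T(k)\,.
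\label{Omega}
\end{equation}
For $\epsilon=1/m$ we have $k^2a_k^2\propto k^{2(1-2m)/(1-m)}$, so that Eq.~(\ref{E1}) reproduces the tilt of \cite{ODP}.

Eq.~(\ref{Omega}) takes the modes to be exactly frozen at $\eta=0$. If instead $|h'/h|\leq\xi k$ there, then $h/h(0)-\chi$ starts with $|Y|\leq\xi a_\mathrm{f}$. By Eqs.~(\ref{E2}) and (\ref{E1}), the amplitude changes by a relative amount $O(\xi)$. For de Sitter modes $\xi\leq k/k_\mathrm{f}$. This small correction, and the uncertainty of $P_T$, may be counted as part of the error in $A^2$ below.

\subsection{Expansion history from the complete spectrum}

The variable $v=a\chi$ satisfies $-v''+Uv=k^2v$ with $U=a''/a$ and $v'(0)=k_\mathrm{f}v(0)$. By Eq.~(\ref{G1}), $U$ is integrable on $(0,\infty)$. We use two standard facts about such problems.
\begin{itemize}
\item On $k>0$ the spectral measure is absolutely continuous and equals $d\mu=2\,dk/(\pi A^2)$, where $A$ is the asymptotic amplitude of $v$ \cite{Titch}.
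\item There is a continuous kernel $\mathcal L$, independent of $k$, such that $v/v(0)=\cos k\eta+\int_0^\eta\mathcal L(\eta,y)\cos ky\,dy$ \cite{GL}.
\end{itemize}
There is no negative spectrum, because the quadratic form of the operator is $\int a^2[(v/a)']^2d\eta\geq0$. There is no eigenvalue at zero, because the solution $v=a$ is not square integrable. Thus the transform $\hat g(k)=\int g\chi a^2d\eta$ of real functions obeys the Parseval relation
\begin{equation}
\int_0^\infty g_1g_2\,a^2d\eta=\int_0^\infty\hat g_1\hat g_2\,d\mu\,.
\label{Pars}
\end{equation}

A Volterra operator of the second kind is invertible. Hence, by the second fact, the transforms of the square integrable functions supported in $[0,\eta]$ fill exactly the space
\begin{equation}
\mathcal P_\eta=\left\{\Phi(k)=\int_0^\eta\varphi(y)\cos ky\,dy\ :\ \varphi\in L^2(0,\eta)\right\}.
\end{equation}
This space does not depend on the history. Now define
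\begin{equation}
M(\eta)=\int_0^\eta a^2dy\,,\qquad K(k,\eta)=\int_0^\eta a^2\chi\,dy=-\frac{a^2\chi'}{k^2}\,.
\label{MK}
\end{equation}
Here $K$ is the transform of the indicator function of $[0,\eta]$. Since $\chi(0,\eta)=1$, we have $K(0,\eta)=M(\eta)$, and Eq.~(\ref{Pars}) gives
\begin{equation}
\int_0^\infty\Phi(k)K(k,\eta)\,d\mu=\Phi(0)\qquad\text{for all }\Phi\in\mathcal P_\eta\,.
\label{rep}
\end{equation}
In particular $\int K^2d\mu=M$. The Cauchy-Schwarz inequality then yields $\Phi(0)^2\leq M\int\Phi^2d\mu$, with equality for $\Phi\propto K$. This is the extremal property of the reproducing kernel of a string \cite{Krein}. Inserting Eq.~(\ref{Omega}), we obtain
\begin{equation}
\boxed{\ \frac{1}{\int_0^\eta a^2dy}=\frac{1}{12\pi H_0^2}\ \min_{\Phi\in\mathcal P_\eta,\ \Phi(0)=1}\ \int_0^\infty\frac{k^2P_T(k)}{\Omega_\mathrm{GW}(k)}\,\Phi(k)^2\,dk\ }
\label{inv}
\end{equation}
As a check, take radiation with $a=c\eta$ (the limit $k_\mathrm{f}\to\infty$), for which $A=c/k$. The functional is $c^{-2}\int_0^\eta\varphi'^2dy$ with $\varphi(\eta)=0$ and $\int\varphi\,dy=1$. Its minimum is $3/(c^2\eta^3)$, as it should be.

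Eq.~(\ref{inv}) has three consequences.
\begin{itemize}
\item The ratio $\Omega_\mathrm{GW}/P_T$ determines $a=\sqrt{M'}$ at all times. This does not conflict with the families of \cite{AS}, where the initial data depend on $k$ and the problem is posed on the whole line.
\item If two histories have $|\ln(A_1^2/A_2^2)|\leq\delta$ at all $k$, then $|\ln(M_1/M_2)|\leq\delta$ at all $\eta$. Equality holds when $a_1/a_2=e^{\delta/2}$.
\item If the history is exactly radiation dominated after a finite time, then $k^2A^2$ equals $v'^2+k^2v^2$ at that time, which is entire in $k$. Among such histories, exact knowledge of $A$ on any interval already gives uniqueness.
\end{itemize}
The last statement rests on analytic continuation and says nothing about data with errors, to which we now turn.

\subsection{Expansion history from a finite frequency band}

Consider two admissible histories, labelled $j=1,2$, each with $k_\mathrm{f}\geq k_2$. Suppose that
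\begin{equation}
\left|\ln\big(A_1^2/A_2^2\big)\right|\leq\delta\leq1\qquad\text{for}\quad k_1\leq k\leq k_2\,.
\label{hyp}
\end{equation}
Nothing is assumed about the spectra outside this band. Take an epoch $\eta_*$ of the first history at which $k_*=\cH_1(\eta_*)$ satisfies $Ck_1\leq k_*\leq k_2/C$, where $C$ is a sufficiently large constant depending only on $q$. We will compare the two Hubble parameters at the scale factor $a_*=a_1(\eta_*)$.

\emph{Step 1: units and bounds.} Rescale $\eta$ and $k$ so that $\eta_*=1$, and multiply both scale factors by one constant so that $a_*=1$. By Eq.~(\ref{G1}), $1/4\leq k_*\leq q$. Thus $k_1\leq1$, $k_2$ is large, and $\cH_j\asymp1$ on $1\leq\eta\leq4$. On this interval Eqs.~(\ref{G2}) and (\ref{E1}) give $a_j\asymp A_j(1)$. Since $A_1(1)\asymp A_2(1)$, both $a_j\asymp1$. The same equations, with Eq.~(\ref{hyp}) at $k=k_2$, control the amplitudes outside the band:
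\begin{equation}
A_j^{-2}\lesssim k\quad(k\leq1)\,,\qquad \frac{A_1}{A_2}+\frac{A_2}{A_1}\lesssim\left(\frac{k}{k_2}\right)^{q}\quad(k\geq k_2)\,.
\label{out}
\end{equation}
Inside the band, $|A_2^{-2}-A_1^{-2}|\lesssim\delta/(A_1A_2)$. Finally, we use Eqs.~(\ref{E1}) and (\ref{MK}), with $|K|\lesssim M$, $K'=a^2\chi$ and $K''=a^2(2\cH\chi+\chi')$. For $l=0,1,2$ and $1\leq\eta\leq4$ they give
\begin{equation}
|\partial_\eta^lK_j|\lesssim
\begin{cases}
1\,,&k\leq1\,,\\
A_j\,k^{l-1}\,,&k\geq1\,.
\end{cases}
\label{Kb}
\end{equation}

\emph{Step 2: an exact identity.} Let $n$ be the least integer with $n\geq q+1$, and put
\begin{equation}
\omega(k)=\left[\frac{\sin(k/k_2)}{k/k_2}\right]^n,\qquad\tau=\frac{n}{k_2}\leq1\,.
\end{equation}
The window $\omega$ is the Fourier transform of an even probability measure on $[-\tau,\tau]$. Therefore $\omega K_1(\cdot,\eta)$ belongs to $\mathcal P_{\eta+\tau}$. Applying Eq.~(\ref{rep}) of the \emph{second} history to it, we get
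\begin{equation}
M_1(\eta)=\int_0^\infty\omega(k)\,K_1(k,\eta)\,K_2(k,\eta+\tau)\,d\mu_2\,,
\end{equation}
and the same holds with $1\leftrightarrow2$. For $1\leq\eta\leq3$, the difference $f=M_1-M_2$ is thus $f=I+R$, where
\begin{align}
I&=\int_0^\infty\omega\,K_1(\eta)K_2(\eta)\,(d\mu_2-d\mu_1)\,,\\
R&=\int_0^\infty\omega\,K_1(\eta)\left[K_2(\eta+\tau)-K_2(\eta)\right]d\mu_2-(1\leftrightarrow2)\,.
\end{align}

\emph{Step 3: estimates of the two terms.} We have $|\omega|\leq\min\{1,(k_2/k)^n\}$. Eqs.~(\ref{out}) and (\ref{Kb}) then give
\begin{equation}
|R|\lesssim\tau\left[1+\int_1^\infty|\omega|\left(\frac{A_1}{A_2}+\frac{A_2}{A_1}\right)\frac{dk}{k}\right]\lesssim\varrho\,,\qquad\varrho\equiv\frac{\ln k_2}{k_2}\,.
\end{equation}
Choose $\lambda=\max\{\delta^{1/2},\varrho^{1/3}\}$, so that $1\leq1/\lambda\leq k_2$. Split $I=I_<+I_>$ at $k=1/\lambda$. The low frequency part has small derivatives,
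\begin{equation}
|I_<'|+|I_<''|\lesssim\int_0^{k_1}k\,dk+\delta\int_{k_1}^{1/\lambda}dk\lesssim k_1^2+\frac{\delta}{\lambda}\,,
\end{equation}
while the high frequency part is itself small,
\begin{equation}
|I_>|\lesssim\delta\int_{1/\lambda}^{k_2}\frac{dk}{k^2}+\int_{k_2}^\infty\left(\frac{k_2}{k}\right)^{n-q}\frac{dk}{k^2}\lesssim\delta\lambda+\varrho\,.
\end{equation}

\emph{Step 4: differentiation.} Since $M''=2a^2\cH$ and $M'''=2(3-\epsilon)a^2\cH^2$, both $f''$ and $f'''$ are $O(1)$ on $[1,3]$. Hence $f'(1)$ and $f''(1)$ differ by $O(\lambda)$ from the first and second forward difference quotients of $f$ with step $\lambda$. We bound the quotients of $I_<$ by its derivatives, and those of $I_>+R$ by its size. The result is
\begin{equation}
|f'(1)|+|f''(1)|\lesssim\lambda+k_1^2+\frac\delta\lambda+\frac{\delta\lambda+\varrho}{\lambda^2}\lesssim\lambda+k_1^2\,.
\end{equation}
Now $f'=a_1^2-a_2^2$ and $f''=2(a_1^2\cH_1-a_2^2\cH_2)$, with every factor $\asymp1$. Therefore $\ln(a_1/a_2)$ and $\ln(H_1/H_2)$ are both $O(\lambda+k_1^2)$ at $\eta=1$.

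It remains to compare at equal scale factors. The second history starts from $a_\mathrm{f}\lesssim k_2^{-1/2}$ by Eq.~(\ref{G2}), so it passes through $a_*=1$. Since $|d\ln H_2/d\ln a|\leq3$, moving from $a_2(1)$ to $a_*$ changes $\ln H_2$ by $O(\lambda+k_1^2)$. Restoring the units, we arrive at our main result:
\begin{equation}
\boxed{\ \left|\ln\frac{H_1(a_*)}{H_2(a_*)}\right|\leq C(q)\left\{\delta^{1/2}+\left(\frac{k_1}{k_*}\right)^2+\left(\frac{k_*}{k_2}\ln\frac{k_2}{k_*}\right)^{1/3}\right\}\ }
\label{main}
\end{equation}
It holds for any two admissible histories with $k_\mathrm{f}\geq k_2$ that obey Eq.~(\ref{hyp}), whenever $Ck_1\leq k_*\leq k_2/C$. The constant does not depend on $k_\mathrm{f}$, on the duration of reheating, or on how abruptly the EoS changes. The Appendix shows that the exponent of $\delta$ cannot be improved.

\subsection{Measurement of the horizon entropy}

Let $\mathcal E$ be the largest value of the right hand side of Eq.~(\ref{main}) over an interval of e-folds starting at $N_0$. The spectrum reveals the entropy on this interval in the following ways.
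\begin{itemize}
\item \emph{Fixed entropy function.} Suppose that $\rho+p>0$ is a known function of $a$, as for a thermal plasma. By Eq.~(\ref{law}), the graph of $S_\mathrm{h}(S)$ is
\begin{equation}
\boxed{\ S=\frac{\pi}{GH(N)^2}\,,\qquad S_\mathrm{h}(S)-S_\mathrm{h}\big|_{N_0}=8\pi^2\int_{N_0}^{N}\frac{\rho+p}{H^4}\,dN\ }
\label{entropy}
\end{equation}
The two coordinates are fixed within the factors $e^{\pm2\mathcal E}$ and $e^{\pm4\mathcal E}$ respectively. No functional form is assumed for the entropy.

\item \emph{The four parameters.} If this function is $S_\mathrm{g}$ with constant parameters, exact data determine all four of them. Indeed
\begin{equation}
\frac{dS_\mathrm{g}}{dS}=\frac{\alpha_+}{\gamma}(1+u_+)^{\beta-1}+\frac{\alpha_-}{\gamma}(1+u_-)^{-\beta-1}
\end{equation}
is fixed in the upper half plane by its values on an interval. Its behaviour $S^{\beta-1}$ at infinity gives $\beta$. The only real point where it diverges faster than a simple pole is $S=-\beta/\alpha_-$, which gives $\alpha_-$. The coefficient of that divergence gives $\gamma$, and the value $(\alpha_++\alpha_-)/\gamma$ at $S=0$ gives $\alpha_+$. This is a statement of uniqueness only; the errors on individual parameters may be large.

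\item \emph{Running entropy.} In the scenario of \cite{ODP} with a given $F$, Eq.~(\ref{run}) yields the whole function $\gamma(N)/\gamma(N_0)=F(S(N))/F(S(N_0))$. Its logarithm has an error of at most $4\mathcal E\sup D$. The single number $m$ is thereby replaced by an arbitrary function. On the other hand, any other increasing $\tilde F>0$, with $\tilde\gamma(N)=\tilde F(S(N))$, produces the same $H(N)$. Thus reheating cannot determine $\alpha_\pm$ or $\beta$ unless the running is prescribed. In the model (\ref{viable}), $\beta=8(1-n_s)/r-1$ follows from the CMB.
\end{itemize}

\section{Conclusion}

In this work we have asked how much of the horizon entropy is recorded in primordial GWs. Once the primordial power is given, the energy spectrum determines the post-inflationary history through Eq.~(\ref{inv}). A finite band with finite errors determines the corresponding part of that history within the bound (\ref{main}), which is optimal in its dependence on the error. The three-parameter reading of the spectrum proposed in \cite{ODP} is thus extended to the entropy function itself, or to its full running.

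Regarding the background, the exact field equation implies $r>4(1-n_s-s)$ for the inflation of \cite{ODP}, so that the parameter ranges reported there do not survive. The 4-parameter entropy remains viable for larger $\beta$, as Eq.~(\ref{viable}) shows.

Finally we mention the limits of these results. The tensor equation and the slow roll formulas are assumed, as in \cite{ODP}, and a covariant theory behind the entropy might modify them. The spectrum measures only the product $P_TA^2$, so a model of inflation is needed to supply $P_T$. Moreover Eq.~(\ref{main}) is a worst case bound. We have not evaluated its constant, we do not claim that the band edge terms are optimal, and it is not a forecast for a particular detector.

\section{Appendix}

\subsection{Bounds on the mode functions}

It is enough to treat real solutions of Eq.~(\ref{mode}). With $Y=(X,Z)$ and $E=|Y|^2/a^2=h^2+h'^2/k^2$, we have
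\begin{equation}
X'=\cH X+kZ\,,\qquad Z'=-kX-\cH Z\,,\qquad E'=-4\cH\,h'^2/k^2\leq0\,.
\label{sys}
\end{equation}
Let $v=ah$ and $W=v^2+v'^2/k^2=X^2+(Z+\cH X/k)^2$. For $\eta\geq\eta_k$ we have $\cH\leq k$, so that $1/3\leq W/|Y|^2\leq3$, and this ratio tends to unity at late times. By Eq.~(\ref{G1}),
\begin{equation}
|W'|=\frac{2|Uvv'|}{k^2}\leq\frac{q|\cH'|}{k}\,W\,,\qquad\int_{\eta_k}^\infty\frac{|\cH'|}{k}\,d\eta\leq1\,.
\end{equation}
Hence $W$ converges, and it changes by at most a factor $e^{q}$ after $\eta_k$. This proves that $\mathcal A[h]$ exists and that $|Y(\eta)|\asymp\mathcal A[h]$ for $\eta\geq\eta_k$. For $\eta<\eta_k$, the decrease of $E$ gives $|Y(\eta_k)|\leq a_k|Y(\eta)|/a(\eta)$. Eq.~(\ref{E2}) follows.

For $h=\chi$ we have $E\leq1$. Thus $|Y_\chi|\leq a$, $|\chi|\leq1$ and $A\lesssim a_k$. For the lower bound, Eq.~(\ref{MK}) gives $|\chi'|\leq k^2\eta$, and Eq.~(\ref{G1}) gives $\cH\leq q/\eta$. Therefore $E'\geq-4qk^2\eta$, so that $E\geq1/2$ up to $k\eta=1/(2\sqrt q)$. From there to $\eta_k\leq q/k$ we use $E'\geq-4qE/\eta$, and obtain
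\begin{equation}
E(\eta_k)\geq\tfrac12\big(2q^{3/2}\big)^{-4q}\,.
\end{equation}
Hence $A\gtrsim a_k$. Finally $|Y_\chi|\leq a\leq a_k\lesssim A$ before $\eta_k$, and $|Y_\chi|\asymp A$ after it. This completes the proof of Eq.~(\ref{E1}).

\subsection{Optimality of the exponent $1/2$}

Take the radiation history $a_1=\eta+1/k_\mathrm{f}$ with $k_\mathrm{f}\geq1$, and let
\begin{equation}
a_2=a_1e^{b}\,,\qquad b(\eta)=c\lambda^2\,\zeta\!\left(\frac{\eta-1}{\lambda}\right),\qquad0<\lambda\leq\tfrac12\,.
\end{equation}
Here $\zeta$ is a fixed smooth function supported in $[-1,1]$, with $\zeta(0)=0$ and $\zeta'(0)=1$. Since $b'=O(c\lambda)$ and $b''=O(c)$, we have $\epsilon_2=2+O(c)$. Thus $a_2$ is admissible for a small fixed $c$. At $\eta=1$ the scale factors agree, while $|\ln(H_1/H_2)|\asymp\lambda$.

The vector $Y_2$ of the second transfer function solves the system (\ref{sys}) of the first history, with the same initial value and the source $b'(X_2,-Z_2)$. The two histories have comparable $a$ and $\cH$, and hence comparable $a_k$. Variation of constants, with Eqs.~(\ref{E2}) and (\ref{E1}), gives
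\begin{equation}
|A_2-A_1|\lesssim\int|b'|\,\max\{1,a_k/a\}\,\min\{a,a_k\}\,d\eta=a_k\int|b'|\,d\eta\lesssim\lambda^2A_1\,.
\end{equation}
The spectra therefore agree to $\delta=O(\lambda^2)$ at every $k$, uniformly in $k_\mathrm{f}$. Letting $k_1\to0$ and $k_2=k_\mathrm{f}\to\infty$ removes the band edge terms of Eq.~(\ref{main}). It follows that $\delta^{1/2}$ cannot be replaced by any function that is $o(\delta^{1/2})$.

\begin{thebibliography}{99}

\bibitem{BH} J.~D.~Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973); S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).

\bibitem{Cai} R.-G.~Cai and S.~P.~Kim, JHEP {\bf 02}, 050 (2005); M.~Akbar and R.-G.~Cai, Phys. Rev. D {\bf 75}, 084003 (2007).

\bibitem{NOP} S.~Nojiri, S.~D.~Odintsov and T.~Paul, Phys. Lett. B {\bf 831}, 137189 (2022).

\bibitem{ODP} S.~D.~Odintsov, S.~D'Onofrio and T.~Paul, \emph{Primordial gravitational waves in horizon cosmology and constraints on entropic parameters}, arXiv:2407.05855.

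\bibitem{Jizba} P.~Jizba, G.~Lambiase, G.~G.~Luciano and L.~Mastrototaro, \emph{Imprints of Barrow-Tsallis cosmology in primordial gravitational waves}, arXiv:2403.09797.

\bibitem{Benkrane} A.~Benkrane and G.~G.~Luciano, arXiv:2605.21050.

\bibitem{review} E.~N.~Saridakis, G.~G.~Luciano, A.~Lymperis and E.~C.~Telali, arXiv:2609.28331.

\bibitem{EoS} N.~Seto and J.~Yokoyama, J. Phys. Soc. Jpn. {\bf 72}, 3082 (2003); L.~A.~Boyle and P.~J.~Steinhardt, arXiv:astro-ph/0512014; G.~Barenboim and A.-K.~Burns, arXiv:2607.03537.

\bibitem{invinf} S.~Habib, K.~Heitmann and G.~Jungman, Phys. Rev. Lett. {\bf 94}, 061303 (2005); J.~Mastache, F.~Zago and A.~Kosowsky, arXiv:1611.03957; J.~Mastache and A.~Hurtado, arXiv:2606.06900.

\bibitem{SF} C.~F.~Schmidt and S.~Floerchinger, \emph{Inverse scattering and isospectrality in (analog) cosmology}, arXiv:2611.13871.

\bibitem{AS} Y.~A.~Ageeva and M.~A.~Stepanov, \emph{Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production}, arXiv:2612.00124.

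\bibitem{Krein} I.~S.~Kac and M.~G.~Krein, Amer. Math. Soc. Transl. (2) {\bf 103}, 19 (1974); H.~Dym and H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem} (Academic Press, 1976).

\bibitem{MM} V.~A.~Marchenko and K.~V.~Maslov, Math. USSR-Sb. {\bf 10}, 475 (1970).

\bibitem{ODP23} S.~D.~Odintsov, S.~D'Onofrio and T.~Paul, \emph{Holographic realization from inflation to reheating in generalized entropic cosmology}, arXiv:2306.15225.

\bibitem{Planck} Y.~Akrami \emph{et al.} (Planck), arXiv:1807.06211.

\bibitem{BK} P.~A.~R.~Ade \emph{et al.} (BICEP/Keck), Phys. Rev. Lett. {\bf 127}, 151301 (2021).

\bibitem{ACT} T.~Louis \emph{et al.} (ACT), arXiv:2503.14452; E.~Calabrese \emph{et al.} (ACT), arXiv:2503.14454.

\bibitem{Titch} E.~C.~Titchmarsh, \emph{Eigenfunction Expansions}, Part I, 2nd ed. (Oxford, 1962), Ch.~V; G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics} (AMS, 2009), Ch.~9.

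\bibitem{GL} I.~M.~Gel'fand and B.~M.~Levitan, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 15}, 309 (1951); V.~A.~Marchenko, \emph{Sturm-Liouville Operators and Applications} (Birkh\"auser, 1986), Ch.~1.

\end{thebibliography}

\end{document}
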